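\documentclass[pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{A single-trajectory hybrid approach to linear and nonlinear infrared response functions with controlled error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a hybrid expression for infrared response functions of any order that is not restricted to high temperature. It averages over single trajectories, along which slow bath modes move classically and the quantized action of the active mode jumps. The weights are bounded uniformly in time and in the size of the bath. An explicit error estimate is proven that stays small through the quantum recurrences. For a Morse oscillator in an Ohmic bath at high temperature, we also obtain the linear response in closed form. We prove that this form is asymptotically exact, uniformly for all times and for friction far beyond the reach of Born--Markov error bounds.
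\end{abstract}

\maketitle

\section{Introduction}

The signal of an infrared (IR) experiment with $r$ short pulses is determined by the response function \cite{Muka}
\be
R^{(r)}(t_1,\dots,t_r)=\Tr\{\mu\,{\cal U}(t_r){\cal V}\cdots{\cal U}(t_1){\cal V}\rho\}.
\label{eq:R}
\ee
Here ${\cal U}(t)O=e^{-iHt/\hbar}Oe^{iHt/\hbar}$, ${\cal V}O=(i/\hbar)[\mu,O]$, $\mu$ is the dipole operator, and $\rho$ is the Gibbs state of molecule and environment together. For an anharmonic vibration, $R^{(r)}$ shows quantum recurrences at times of order $1/\hbar$. The classical, or linearized semiclassical, approximation misses them.

Two Herman--Kluk (HK) propagators \cite{HK84} recover the recurrences, but require an oscillatory integral over $4N$ variables for $N$ degrees of freedom \cite{NEL03}. For $r=1$ and high temperature, Grossmann \cite{G15} reduced this number to $2N+2m$ by linearizing all but the $m$ active modes. He left arbitrary temperatures and higher orders for future work. The mixed quantum-classical representation of Church and Ananth \cite{CA19} reaches the same dimension for general correlation functions. Both methods need pairs of trajectories and their stability matrices. Mean-trajectory methods \cite{GL08,L22} avoid these by quantizing classical actions. To our knowledge, none of these approaches has an error bound or a variance bound at recurrence times in the presence of a bath. The estimates for the HK propagator in \cite{SR09,R10} extend to times of order $|\ln\hbar|$.

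Here we construct a hybrid with both bounds, for every order $r$ and without a high-temperature approximation (Theorem 1). We then give the linear response of a damped Morse oscillator at high temperature in closed form, with an error that vanishes uniformly in time and friction (Theorem 2).

Several ingredients are known. Classical motion on the mean of two potential surfaces is standard \cite{Muka,SG05}, as is the splitting of a bath into slow and fast parts \cite{FB17}. Coherence transfer along an anharmonic ladder goes back to Dykman and Krivoglaz \cite{DK84}, and semiclassical transition rates appear in \cite{P86}. Our geometric-mean rates are those of \cite{KFW18,NR20}. The use of Wick's theorem to bound the Markov error is due to \cite{NR20,ML20}. These works, and the refinements \cite{AN26,IM26}, concern reduced density matrices; multi-time averages in the weak-coupling limit were treated in \cite{D83}. Theorem 1 adds the correlated Gibbs state, a nonperturbative slow bath, and uniformity as the anharmonic splittings close. Theorem 2 holds even where the small parameter of those bounds diverges. Related damping factors occur in the semiclassical theory of Lindblad equations \cite{ORB09}, and damped Morse revivals were studied numerically in \cite{FBCM}.

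Section \ref{sec:hy} presents the hybrid expression and its error bound. Section \ref{sec:morse} treats the Morse oscillator, and Section \ref{sec:out} discusses the limits of the approach. The proofs are in the appendices.

\section{Single-trajectory hybrid expression for IR spectroscopy}
\label{sec:hy}

We consider
\be
H=H_0+H_B+XB,\qquad H_0=H_S+H_A+WF .
\ee
The system $H_S=\sum_nE_n|n\rangle\langle n|$ has finitely many states, labeled by integer vectors $n$, one for each quantized torus. The slow modes, $H_A=\frac12\sum_j(P_j^2+\Omega_j^2Q_j^2)$, modulate the levels through $F=\sum_jd_jQ_j$ and $W=\sum_nW_n|n\rangle\langle n|$. The relaxing modes, $H_B=\frac12\sum_j(p_j^2+\omega_j^2x_j^2)$, couple through $B=\sum_jc_jx_j$ to a Hermitian system operator $X$. The choice $W=0$, with $X$ the system coordinate, is the bilinear model of \cite{G15} with any number of bath modes.

We split operators into harmonics and introduce a norm and transition frequencies:
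\be
O_l=\sum_nO_{n+l,n}|n+l\rangle\langle n|,\qquad |O|=\sum_l\|O_l\|,\qquad \omega_l(n)=\frac{E_{n+l}-E_n}{\hbar}.
\ee
Matrix elements that leave the ladder are zero. Let $C(s)=\langle B(s)B\rangle$ be the thermal correlation function of the free bath. With $t=t_1+\dots+t_r$ and any $t_*\ge t$, put
\be
G(\omega)=\int_0^{t_*}\dd s\,(1-s/t_*)\,C(s)e^{i\omega s},\qquad S(\omega)=2\,{\rm Re}\,G(\omega).
\ee
Then $S\ge0$, because $t_*S=\langle b^\dagger b\rangle$ for $b=\int_0^{t_*}\dd s\,B(s)e^{-i\omega s}$. A continuous bath is understood as a limit of finite ones, after which $t_*$ may be sent to infinity. We retain a set ${\cal L}=-{\cal L}$ of harmonics of $X$ and define rates and shifted levels by
\be
w_l(n)=\frac{|X_{n+l,n}|^2}{\hbar^2}S(-\omega_l(n)),\qquad
\tilde E_n=E_n+\sum_{l\in\cal L}\frac{|X_{n+l,n}|^2}{\hbar}\,{\rm Im}\,G(-\omega_l(n)).
\ee

Let $\rho_n$ be the Gibbs state of $H_A+W_nF$, whose Wigner function is a shifted Gaussian. Let $\pi_n\propto\exp\{-\beta(E_n-W_n^2\sum_jd_j^2/2\Omega_j^2)\}$ be the normalized populations. The first pulse turns the Gibbs state of $H_0$ into
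\be
\sigma_0=\frac i\hbar\sum_{n,n'}\mu_{nn'}|n\rangle\langle n'|\otimes(\pi_{n'}\rho_{n'}-\pi_n\rho_n).
\ee
This is a sum of terms $a|n\rangle\langle n'|\otimes\rho_{n''}$, where we merge the two terms in parentheses if $W_n=W_{n'}$. The moduli $|a|$ add up to a number ${\cal N}\le2|\mu|/\hbar$.

A trajectory consists of labels $(n,n')$, a phase space point $Z=(P,Q)$ and a weight $\Xi$. It is generated as follows.
\begin{enumerate}
\item Draw a term of $\sigma_0$ with probability $|a|/{\cal N}$. Draw $Z$ from the Wigner function of its $\rho_{n''}$, and set $\Xi={\cal N}a/|a|$.
\item Propagate $Z$ classically with $H_A+\frac12(W_n+W_{n'})F$, and the weight with
\begin{align}
\dot\Xi&=-\frac i\hbar\big[\tilde E_n-\tilde E_{n'}+(W_n-W_{n'})F(Z)\big]\Xi-\kappa_{nn'}\Xi,\nonumber\\
\kappa_{nn'}&=\tfrac12\sum_{l\in\cal L}\big(\sqrt{w_l(n)}-\sqrt{w_l(n')}\big)^2 .
\end{align}
\item For each $l\in\cal L$, jump to $(n+l,n'+l)$ at the rate $\sqrt{w_l(n)w_l(n')}$. At a jump, multiply $\Xi$ by the phase factor of $X_{n+l,n}X^*_{n'+l,n'}$.
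\item At each later pulse, draw $l$ with probability $\|\mu_l\|/|\mu|$ and toss a fair coin. Either multiply $\Xi$ by $2i|\mu|\mu_{n+l,n}/(\hbar\|\mu_l\|)$ and set $n\to n+l$, or multiply it by $-2i|\mu|\mu_{n',n'-l}/(\hbar\|\mu_l\|)$ and set $n'\to n'-l$.
\end{enumerate}
Between pulses $n-n'$ is constant, so only one mean action has to be followed. The hybrid response function is the average at the final time,
\be
R^{(r)}_{\rm hy}={\mathbb E}\big[\Xi\,\mu_{n'n}\big].
\label{eq:hy}
\ee
Since $\kappa_{nn'}\ge0$, every sample obeys
\be
|\Xi\,\mu_{n'n}|\le R_{\max}={\cal N}|\mu|\,(2|\mu|/\hbar)^{r-1}.
\ee
The statistical error of $N_{\rm tr}$ trajectories is therefore at most $R_{\max}/\sqrt{N_{\rm tr}}$, for all times and all bath sizes. No stability matrix is needed.

The systematic error depends on the following quantities. The relaxing modes define
\be
\Gamma=\frac{4|X|^2}{\hbar^2}\int_0^{t_*}\dd s\,|C(s)|,\qquad
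\tau=\frac{\int_0^{t_*}\dd s\,s|C(s)|}{\int_0^{t_*}\dd s\,|C(s)|},\qquad
\eta=\sum_{l\notin\cal L}\frac{\|X_l\|}{|X|}.
\ee
Let $K$ be the set of sums of at most $r$ vectors $l$ with $\mu_l\neq0$, including the empty sum. For $n-n'\in K$ and $l\ne l'$ in $\cal L$, put
\be
\delta=\max|\omega_l(n)-\omega_l(n')|,\qquad \Delta=\min|\omega_l(n)-\omega_{l'}(n')|.
\ee
Thus $\delta$ is an anharmonic splitting and, for one mode, $\Delta$ is of the order of the vibrational frequency. With $\chi(s)=\sum_jd_j^2\sin(\Omega_js)/\Omega_j$, the slow modes define a frequency fluctuation
\be
\delta'=\frac{|[W,X]|}{\hbar|X|}\,\varphi,\qquad
\varphi=\langle F^2\rangle_{H_A}^{1/2}+\|W\|\Big(\sum_j\frac{d_j^2}{\Omega_j^2}+\int_0^{t_*}\dd s\,|\chi(s)|\Big).
\ee
Finally,
\begin{align}
\epsilon&=\eta+(\Gamma+\delta+\delta')(\tau+1/\Delta),\\
\epsilon_0&=|X|^2\int_0^\beta\dd\lambda\Big[\beta C(-i\hbar\lambda)+\frac2\hbar\int_0^{t_*}\dd u\,|C(u-i\hbar\lambda)|\Big].
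\end{align}

\medskip\noindent{\bf Theorem 1.} {\it If $\Delta>0$, then for every order $r$, every temperature $T>0$ and any number of bath modes,}
\be
\big|R^{(r)}-R^{(r)}_{\rm hy}\big|\le R_{\max}\,\epsilon\,(3r+4\Gamma t)+|\mu|(2|\mu|/\hbar)^r\epsilon_0 .
\label{eq:bound}
\ee

The proof is in Appendix \ref{app:A}. The products $\delta t$ and $\delta't$ may be arbitrarily large, and no ordering of $\Gamma$, $\delta$ and $\delta'$ is assumed. Recurrences and non-Markovian spectral diffusion are thus included to all orders. For $X=0$, Eq.~(\ref{eq:hy}) is exact at any strength of $W$.

\section{Analytical results}
\label{sec:morse}

We now take the Morse potential $D(1-e^{-\alpha x})^2$ with unit mass. Put $\omega_e=\alpha\sqrt{2D}$, $x_e=\hbar\omega_e/4D$ and $y_n=x_e(n+\frac12)$. Then
\be
\omega_l(n)=l\omega_e[1-x_e(2n+l+1)],
\label{eq:freq}
\ee
and recurrences occur at multiples of $t_{\rm rec}=\pi/(x_e\omega_e)$. For the parameters of \cite{G15}, $t_{\rm rec}\approx79$. The full Morse oscillator has no Gibbs state, so we keep the levels $n\le M$, where $1\le M\le y_*/x_e$ with a fixed $y_*<\frac12$.

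For $l\ge1$, and with $\psi$ the digamma function, the matrix elements are \cite{Ga80,LH05}
\begin{align}
x_{n+l,n}&=\frac{(-1)^{l+1}}{\alpha l}\frac{\sqrt{(1-2y_n)(1-2y_{n+l})}}{1-y_n-y_{n+l}}
\prod_{i=1}^l\sqrt{\frac{x_e(n+i)}{1-x_e(n+i)}},\nonumber\\
\alpha x_{nn}&=-\ln x_e+\psi(x_e^{-1}-n)-\psi(x_e^{-1}-2n)-\psi(x_e^{-1}-2n-1).
\label{eq:mat}
\end{align}
They decay exponentially in $l$. As $x_e\to0$, the moduli $|x_{n+l,n}|$ tend to the Fourier amplitudes $\xi_l(y)=[y/(1-y)]^{l/2}/(\alpha l)$ of the classical orbit with frequency $\omega(y)=\omega_e(1-2y)$.

We set $X=\mu=x$ and $W=0$, and use an Ohmic bath with $\omega_c/\omega_e$ fixed:
\be
C(z)=\int\frac{\dd\omega}{2\pi}\,\frac{2\hbar J(\omega)}{1-e^{-\beta\hbar\omega}}\,e^{-i\omega z},\qquad
J(\omega)=\gamma\omega e^{-\omega^2/\omega_c^2}.
\label{eq:ohm}
\ee
Let $\theta=k_BT/\hbar\omega_e$, $\ell=\sqrt{\hbar M/\omega_e}$ and $R_0=\ell(\ell/\hbar)^r/(1+\theta)$. When $M$ is a fixed multiple of $1+\theta$, $R_0$ is the natural scale of the signal. For $r=1$, for instance, it is of order $1/\omega_e$.

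\medskip\noindent{\bf Corollary.} {\it Fix $r$ and positive constants $\theta_0,\theta_1,\Gamma_0$, and let $x_e$ be small.}

{\it (i) Let $\theta_0\le\theta\le\theta_1/x_e$ and $\gamma M(1+\theta)\le\Gamma_0x_e\omega_e$. Retain the harmonics of $X$ and $\mu$ up to a suitable multiple of $|\ln x_e|$. Then, uniformly in $\theta$, $M$ and $\gamma$,}
\be
\big|R^{(r)}-R^{(r)}_{\rm hy}\big|\le{\rm const}\,R_0\,x_e\ln^2\!x_e\,(1+t/t_{\rm rec}).
\ee

{\it (ii) Fix $M$ and $\theta$, and retain all harmonics. Then, for all $t_1,\dots,t_r\ge0$ and all $\gamma\le\omega_e$,}
\be
\big|R^{(r)}-R^{(r)}_{\rm hy}\big|\le{\rm const}\,R_0\,(x_e+\gamma/\omega_e).
\ee

The proof is in Appendix \ref{app:B}. Part (i) reaches from the quantum regime up to $k_BT\sim D$. Its condition on $\gamma$ allows a bounded number of jumps per recurrence period. Part (ii) covers the whole underdamped regime at low temperature.

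At high temperature we can go further. If the rates are frozen on the initial torus, the jumps become Poisson processes. By Eq.~(\ref{eq:freq}), a jump by $l$ changes the frequency $\omega_k$ by $-2\pi kl/t_{\rm rec}$. Averaging over the jumps then suggests
\begin{align}
R_\infty(t)&=2\beta\sum_n\pi_n\sum_{k\ge1}k\,\omega(y_n)\,\xi_k(y_n)^2\,\sin[\omega_k(n)t]\;e^{-\Lambda_k(y_n,t)},\label{eq:closed}\\
\Lambda_k(y,t)&=2\sum_{l\ge1}w_l^{\rm cl}(y)\int_0^t\dd s\,\Big[1-\cos\frac{2\pi kls}{t_{\rm rec}}\Big],\label{eq:Lambda}
\end{align}
with $w_l^{\rm cl}(y)=2\gamma k_BT\,\xi_l(y)^2e^{-l^2\omega(y)^2/\omega_c^2}/\hbar^2$. Only quantized classical orbits enter this expression. Appendix \ref{app:C} proves directly from the Hamiltonian that it is correct.

\medskip\noindent{\bf Theorem 2.} {\it Fix $D,\alpha,\beta,\omega_c,y_*$ and any $c>0$, and let $M=\lfloor y_*/x_e\rfloor$. Then}
\be
\lim_{\hbar\to0}\ \sup_{0\le\gamma\le\omega_ex_e^{c}}\ \sup_{t\ge0}\ \big|R^{(1)}(t)-R_\infty(t)\big|=0 .
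\ee

In this limit $\Gamma\tau$ is of order $\gamma/(\omega_ex_e^2)$. For $c<2$ the theorem therefore includes couplings at which $\Gamma\tau\to\infty$, where Born--Markov bounds give no information.

Two consequences follow. First, let $t=jt_{\rm rec}+s$ with $j\ge1$ and $s$ fixed, and let $\gamma/\omega_e=O(x_e^3)$. Since $k(2n+k+1)$ is even,
\be
R^{(1)}=2\beta\sum_n\pi_n\,e^{-jw(y_n)t_{\rm rec}}\sum_{k\ge1}k\,\omega\,\xi_k^2\sin(kj\omega_et_{\rm rec}+k\omega s)+o(1),
\ee
where $w=2\sum_{l\ge1}w_l^{\rm cl}$ is the total jump rate. Each torus contributes to a recurrence with the probability that no jump has occurred. Because $wt_{\rm rec}\propto\gamma/(\omega_ex_e^3)$, recurrences survive for $\gamma/\omega_e=O(x_e^3)$ and disappear for stronger friction.

Second, the jumps cannot be replaced by a diffusion of the action with the same variance. Such a diffusion is the usual weak-coupling description of classical trajectories in a bath. It replaces $1-\cos z$ in Eq.~(\ref{eq:Lambda}) by $z^2/2$. At $t=jt_{\rm rec}$ this multiplies the $l$th term of the exponent by $\frac23\pi^2(jkl)^2>6.5$. Where the true damping factor of a torus is $1/2$, diffusion gives at most about $1/100$. To the extent that this description holds, a method that quantizes the initial action and then follows classical trajectories overdamps the recurrences, however small $\hbar$ is.

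\section{Outlook and Conclusions}
\label{sec:out}

For the Hamiltonians considered here, Eq.~(\ref{eq:hy}) provides both extensions proposed in \cite{G15}, to low temperature and to nonlinear response. It replaces trajectory pairs by single trajectories with bounded weights, and its error is controlled through the recurrences. At high temperature, Eq.~(\ref{eq:closed}) gives the linear response of the damped Morse oscillator for all times, without any sampling.

These guarantees have a price. Unlike HK-based methods, the approach needs action labels for the active modes and a harmonic environment, and the bounds refer to a finite ladder. Theorem 1 is informative only if the correlations of the relaxing modes decay quickly. It therefore says nothing useful about a single undamped, nearly resonant bath mode, such as the one in the numerical example of \cite{G15}. The constants are not optimized, and we report no numerical tests. Anharmonic environments and a nonlinear analogue of Theorem 2 remain open.

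\appendix

\section{Proof of Theorem 1}
\label{app:A}

{\it Contour averages.} All traces below have operators inserted on a forward branch (left multiplication, $L$), a backward branch ($R$) and, for Gibbs states, an imaginary branch. By unitarity and H\"older's inequality, such a normalized average of bounded operators is at most the product of their norms. Two rules handle the unbounded factors $B$ and $F$.

(a) Expand in $XB$. The series converges absolutely, because $X$ is bounded and $2q$ Gaussian factors give at most $(2q-1)!!\,C(0)^q$. Apply Wick's theorem and resum. An inserted $B$ is then either paired with another inserted $B$, or replaced by an insertion of $X$ integrated along the contour against $C$. On the real branches this replacement is
\be
B_L(v)\to-\frac i\hbar\int\dd u\,\big[C(|v-u|)X_L(u)-C(u-v)X_R(u)\big],
\label{eq:wick}
\ee
and its mirror image for $B_R$. For an initial operator that contains the free Gibbs state $\rho_B$ as a factor, one $B$ thus costs at most $4|X|\hbar^{-1}\int_0^{t_*}|C|=\hbar\Gamma/|X|$.

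(b) Start from $|n\rangle\langle n'|\otimes\rho_{n''}\otimes\rho_B$, and insert $F$ at time $v$, with only system operators inserted earlier. Let $F_s$ be the evolution of $F$ under $H_A$. The Heisenberg operator of $F_{v-u}$ at time $u$ has $u$-derivative $-\chi(v-u)W(u)$, and it commutes with system operators at that time. So $F$ may be replaced by $F_v$ at time zero, plus insertions of $W$ with total weight $\int_0^v|\chi|$. The Cauchy--Schwarz inequality gives $\|F_v\rho_{n''}\|_1\le\langle F^2\rangle_{H_A}^{1/2}+\|W\|\sum_jd_j^2/\Omega_j^2$. Hence $F$ costs at most $\varphi$.

{\it Initial state.} Scale $XB$ by $g\in[0,1]$ in $\rho$ only. The $g$-derivative of Eq.~(\ref{eq:R}) inserts $XB$ on the imaginary branch, once in the numerator and once in the partition function. By rule (a), contractions within that branch contribute at most $2g|X|^2\beta\int_0^\beta\dd\lambda\,C(-i\hbar\lambda)$ in total. Contractions with the two real branches contribute at most the second term of $\epsilon_0$. Both are multiplied by $|\mu|(2|\mu|/\hbar)^r$. Integrating over $g$ gives the last term of Eq.~(\ref{eq:bound}). From now on, $\sigma(u)$ denotes the exactly propagated $\sigma_0\otimes\rho_B$, including the later pulses.

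{\it The trajectory average.} Put $L_l=\hbar^{-1}\sum_nX_{n+l,n}\sqrt{S(-\omega_l(n))}\,|n+l\rangle\langle n|$ and
\be
{\cal D}A=\frac i\hbar\Big[\sum_n(\tilde E_n-E_n)|n\rangle\langle n|,A\Big]+\sum_{l\in\cal L}\Big(L_l^\dagger AL_l-\tfrac12\{L_l^\dagger L_l,A\}\Big).
\ee
Consider the Lindblad equation dual to $(i/\hbar)[H_0,\cdot]+{\cal D}$, and Wigner transform its $(n,n')$ block in the slow modes. The commutator with the quadratic Hamiltonian $H_A+\frac12(W_n+W_{n'})F$ becomes exactly a Poisson bracket. Half the anticommutator with the linear operator $F$ becomes multiplication by $F(Z)$. The loss rate is
\be
\tfrac12\sum_l[w_l(n)+w_l(n')]=\sum_l\sqrt{w_l(n)w_l(n')}+\kappa_{nn'} .
\ee
This is the forward equation of steps 2 and 3, while step 4 samples $\cal V$.

Hence $R_{\rm hy}^{(r)}=\Tr\,A(0)\sigma_0$. Here $A(t)=\mu$ and $-\partial_uA=(i/\hbar)[H_0,A]+{\cal D}A$, and $A$ is replaced by $(i/\hbar)[A,\mu]$ on passing backward through a later pulse. This evolution is unital and completely positive, and does not mix harmonics. So $|A|$ does not grow between pulses, and only harmonics in $K$ occur.

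In the $i$th interval, $|A|\le|\mu|(2|\mu|/\hbar)^{r-i}$, while $\sigma(u)$ contains $i-1$ later pulses. We therefore state all remaining bounds in units of $R_{\max}$. The error to be estimated is the time integral of
\be
\frac{\dd}{\dd u}\Tr\,A\sigma=\frac i\hbar\Tr\,[X,A]B\sigma-\Tr\,({\cal D}A)\sigma .
\label{eq:der}
\ee

{\it Memory.} By Eq.~(\ref{eq:wick}), the first term of Eq.~(\ref{eq:der}) is $\hbar^{-2}\int_0^u\dd s$ of the average of $[X,A]$, with $C(s)X_L-C^*(s)X_R$ inserted at time $u-s$. Let $u_0$ be the time of the last pulse, and let $X_s$ be the evolution of $X$ under $H_S$.

For $s\le u-u_0$, move the insertion to time $u$ by inserting $X_{u-s-v}$ at time $v$. The $v$-derivative inserts $(i/\hbar)([X,X_{u-s-v}]B+[W,X_{u-s-v}]F)$. By rules (a) and (b), this costs at most $|X|(2\Gamma+\delta')$. After integration over $v$ and $s$, the error is at most $\Gamma\tau(2\Gamma+\delta')$ per unit time.

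Next, drop the range $s>u-u_0$ of the exact expression, extend the approximate one to $t_*$, and insert the factor $1-s/t_*$. Integrated over an interval of length $t_i$, these changes cost $\Gamma\tau(2+t_i/t_*)$, hence at most $(2r+1)\Gamma\tau$ in total. What remains is $\Tr\,({\cal R}A)\sigma$, with
\be
{\cal R}A=\hbar^{-2}\big([X,A]Y-Y^\dagger[X,A]\big),\qquad Y_{n+l,n}=X_{n+l,n}G(-\omega_l(n)).
\ee
Dropping the harmonics outside $\cal L$ costs $2\eta\Gamma$ per unit time.

{\it Secular terms.} The part of $\cal R$ that preserves harmonics differs from $\cal D$ only in the transfer coefficient. It contains $G+G'^*$ in place of $\sqrt{SS'}$, where the functions are taken at $-\omega_l(n)$ and, when primed, at $-\omega_l(n')$. Since $(\sqrt S-\sqrt{S'})^2\le|S-S'|$,
\be
|G+G'^*-\sqrt{SS'}|\le|G-G'|\le\delta\int_0^{t_*}\dd s\,s|C(s)| .
\ee
This costs $\Gamma\delta\tau/4$ per unit time.

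{\it Nonsecular terms.} Each term of the rest ${\cal R}'$ maps a matrix element $(a,a')$ to some $(b,b')$. It changes the Bohr frequency by an amount $\varpi$ of the form $\omega_l(n)-\omega_{l'}(n')$ with $l\ne l'$ and $n-n'\in K$, so $|\varpi|\ge\Delta$. Define $\cal K$ by dividing each term by $i\varpi$. Then $|{\cal K}A|\le(\Gamma/\Delta)|A|$ and
\be
\frac{\dd}{\dd u}\Tr\,({\cal K}A)\sigma=\Tr\Big\{{\cal R}'A-{\cal KD}A+\frac i\hbar[X,{\cal K}A]B+\frac i\hbar\big([WF,{\cal K}A]-{\cal K}[WF,A]\big)\Big\}\sigma .
\ee
The second and third terms are each at most $2\Gamma^2/\Delta$, by $|{\cal D}A|\le2\Gamma|A|$ and rule (a). In the last term, $F$ is multiplied by $W_b-W_a$ or $W_{b'}-W_{a'}$, so rule (b) bounds it by $2\delta'\Gamma/\Delta$. The boundary values add $2\Gamma/\Delta$ per interval.

The sum of all contributions is
\be
(2r+1)\Gamma\tau+\frac{2r\Gamma}\Delta+\Gamma t\Big[\tau\Big(2\Gamma+\delta'+\frac\delta4\Big)+2\eta+\frac{4\Gamma+2\delta'}\Delta\Big]\le\epsilon(3r+4\Gamma t),
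\label{eq:sum}
\ee
which proves the theorem.

\section{Proof of the Corollary}
\label{app:B}

In this appendix, $\lesssim$ hides constants only. Equation (\ref{eq:mat}) shows that $|x|$ is of order $\ell$. Together with $|\pi_n-\pi_{n+l}|\le\pi_n\min(1,l/\theta)$ for $l\ge1$, it also gives $R_{\max}\lesssim R_0$.

For $\theta\ge\theta_0$ and $0\le\lambda\le\beta$, divide the Fourier transform of $C(u-i\hbar\lambda)$ by $\gamma\hbar\omega_e(1+\theta)$. The results form a bounded family of Schwartz functions of $\omega/\omega_e$. For $\lambda=0$ they are bounded away from zero at $\omega=\omega_e$. Therefore
\be
\Gamma\lesssim\gamma M(1+\theta),\qquad\tau\lesssim1/\omega_e,\qquad\epsilon_0\lesssim\gamma M(1+\theta)/(\theta\omega_e).
\ee

For (i), retain $|l|\le L$. If $L$ is a large enough multiple of $|\ln x_e|$, then $\eta\le x_e$, and truncating $\mu$ changes $R^{(r)}$ by at most $x_eR_0$. Equation (\ref{eq:freq}) gives
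\be
\omega_l(n)-\omega_{l'}(n')=(l-l')\omega_e[1-x_e(2n+l+l'+1)]+2x_e\omega_el'(n'-n).
\ee
Hence $\delta\le2rL^2x_e\omega_e$ and, for small $x_e$, $\Delta\ge(\frac12-y_*)\omega_e$. Inserting these into Eq.~(\ref{eq:bound}) proves (i).

For (ii), we have $\epsilon,\epsilon_0\lesssim x_e+\gamma/\omega_e$. The terms proportional to $t$ in Eq.~(\ref{eq:sum}) come from integrating bounds that are proportional to $|A(u)|$. In each interval we may first subtract a multiple of the identity from $A$, since this does not change Eq.~(\ref{eq:der}).

All rates are $\lesssim\gamma$, and $w_{-1}(n)\gtrsim\gamma$ for $n\ge1$. From any start, the smaller label therefore reaches zero within a time $1/\gamma$, and stays there for another such time, with probability bounded below. For $n\neq n'$, one then has $\kappa_{nn'}\gtrsim\gamma$. So every nonzero harmonic of $A$ decays exponentially at a rate $\gtrsim\gamma$. For $n=n'$, the same estimate is Doeblin's condition, so the diagonal part tends to a constant at such a rate. Thus $\Gamma t$ can be replaced by a constant, which proves (ii).

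\section{Proof of Theorem 2}
\label{app:C}

The argument adapts stochastic averaging \cite{Kh66} to a quantum bath. We use units $\omega_e=\alpha=1$, so that $\hbar=2x_e$, and write ${\cal X}O=(i/\hbar)[x,O]$. Let $L=\lceil\ln^2\hbar\rceil$. Now $\lesssim$ hides constants and fixed powers of $L$, while $O(\cdot)$ hides constants only. A subscript $s$ or $v$ denotes evolution under $H_S+H_B$. We may assume $\gamma>0$; for $\gamma=0$ the reduction below already gives the result.

{\it Bath estimates.} With $p=(i/\hbar)[H_S,x]$, whose norm is $O(1)$, Kubo's identity reads
\be
\sigma={\cal V}\rho=\int_0^\beta\dd\lambda\,\rho\,e^{\lambda H}p\,e^{-\lambda H}.
\ee
Write $\langle O\rangle_u=\Tr\,O\,{\cal U}(u)\sigma$, so that $R^{(1)}(t)=\langle x\rangle_t$. The Kubo scalar product is invariant in time and is dominated by the symmetrized one. Hence, for every $u$,
\be
|\langle O\rangle_u|^2\le{\rm const}\,\Tr\,\rho\,(O^\dagger O+OO^\dagger).
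\label{eq:CS}
\ee

Shifting the frequency contour in Eq.~(\ref{eq:ohm}) gives $C(s-i\hbar\lambda)=O(\gamma e^{-|s|})$. It also gives $C(s)=C_{\rm cl}(s)+O(\hbar\gamma e^{-|s|})$, where $C_{\rm cl}$ is real and even, with Fourier transform $2k_BTJ(\omega)/\omega$. By rule (a) on the imaginary branch, Gibbs averages of $2q$ factors $B_s$ are $O(\gamma^q)$. For a system operator $O$ and $q\le3$, Eq.~(\ref{eq:CS}) then yields
\be
|\langle OB_{s_1}\cdots B_{s_q}\rangle_u|\le{\rm const}\,\gamma^{q/2}\|O\|.
\label{eq:mom}
\ee
For $u\ge0$ and $s,s'\ge L$, every contraction of $B_s$ or $B_{s'}$ with the contour spans a time of at least $L$. Rule (a) therefore gives
\be
\langle OB_s\rangle_u\simeq0,\qquad\langle OB_sB_{s'}\rangle_u\simeq C(s-s')\langle O\rangle_u,
\label{eq:far}
\ee
up to $\gamma\|O\|$ times an arbitrarily high power of $\hbar$. Finally, the interpolation in $g$ of Appendix \ref{app:A}, now without real branches, shows that $\Tr\,O\rho$ and $\Tr\,O\sigma$ differ from their uncoupled values by $O(\gamma\|O\|)$.

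{\it Reduction to one harmonic.} Let $x^{\rm d}$ be the diagonal part of $x$. Apply Kubo's identity to $x^{\rm d}$ instead of $x$. This expresses $\langle x^{\rm d}\rangle_t$ as a Kubo product of $x$ with $({\cal X}x^{\rm d})B$ at time $t$. By Eq.~(\ref{eq:mat}), $\|{\cal X}x^{\rm d}\|=O(1)$, so this contribution is $O(\sqrt\gamma)$.

In the rest of the observable $x$, keep finitely many harmonics $\pm k$. Replace their elements by $f(y_n)$, where $f$ is $(-1)^{k+1}\xi_k$ smoothly cut off near $y=0$ and $y=y_*$. By Eq.~(\ref{eq:CS}), the error is arbitrarily small for suitable cutoffs and small $\hbar$, uniformly in $t$ and $\gamma$. The same holds for the corresponding change of $R_\infty$. For one such $k\ge1$, define
\be
A(s)=\sum_na(y_n,s)\,e^{i\omega_k(n)s}|n+k\rangle\langle n|,\qquad a=f\,e^{-\Lambda_k}.
\ee
Since $\pi_{n+k}-\pi_n=-\beta\hbar k\omega(y_n)\pi_n[1+O(\hbar)]$, the quantity $2\,{\rm Re}\langle A(t)\rangle_0$ is the $k$th term of Eq.~(\ref{eq:closed}), with the cutoff, up to $O(\hbar+\gamma)$. It remains to show that $\langle A(0)\rangle_t-\langle A(t)\rangle_0\to0$ uniformly.

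{\it Commutators.} Put $b=\min(1+s,1/\hbar)$. On the support of $f$, the $y$-derivatives of $\Lambda_k$ are $O(\gamma sb^2)$. The term $l=1$ shows that $\Lambda_k\ge c_1\gamma sb^2-O(\gamma)$ for some $c_1>0$. So $a$ and its $y$-derivatives are $O(E)$, where $E=\exp(-c_1\gamma sb^2/2)$.

Say that an operator has size $z$ if its elements are $o_j(n)e^{i\omega_k(n)s}$ at positions $(n+j,n)$, with the following properties. The indices obey $|j|\lesssim1$, and the support stays a fixed distance in $y$ from the ends of the ladder. The $o_j$ and their difference quotients of each fixed order, with step $\hbar$, are $\lesssim z$. Then $A$ has size $E$, and free evolution over times $|v|\le2L$ preserves sizes.

Harmonics of $x$ beyond $L$ are smaller than any power of $\hbar$. We drop them in terms that already carry a factor $\gamma$. The elements $h(n)$ of any other harmonic $l$ have difference quotients $\lesssim1$ away from the ends, by Eq.~(\ref{eq:mat}). Use $\omega_k(n+l)-\omega_k(n)=-\hbar kl$. Commuting this harmonic with $o_j$ and multiplying by $i/\hbar$ gives the amplitude
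\be
i\,d_l\,h(n)o_j(n)+i\,\frac{h(n+j)-h(n)}\hbar\,o_j(n)+i\,h(n)e^{-i\hbar kls}\,\frac{o_j(n)-o_j(n+l)}\hbar,
\label{eq:comm}
\ee
where $d_l=(1-e^{-i\hbar kls})/\hbar$ and $|d_l|\lesssim b$. Each commutator thus multiplies the size by $b$, and only the first term of Eq.~(\ref{eq:comm}) carries this factor.

{\it Memory.} We repeatedly use the identity
\be
\langle O\rangle_u=\langle O_s\rangle_{u-s}+\int_0^s\dd v\,\Big\langle\frac i\hbar[xB,O_v]\Big\rangle_{u-v}.
\label{eq:back}
\ee
For a system operator $O'$ and a product $\Pi$ of fields, $(i/\hbar)[xB,O'\Pi]=({\cal X}O')B\Pi+O'x\,(i/\hbar)[B,\Pi]$. Moreover, $[B,B_v]/\hbar=O(\gamma)$.

Let $u\ge2L$, and apply Eq.~(\ref{eq:back}) over a time $L$ to $({\cal X}A)B$. The first term is negligible by Eq.~(\ref{eq:far}), and the field commutator gives $\lesssim\gamma bE$. What is left is $\int_0^L\dd v\,\langle A'BB_v\rangle_{u-v}$, with $A'={\cal X}({\cal X}A)_v$.

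Apply Eq.~(\ref{eq:back}) over a time $L$ once more. By Eq.~(\ref{eq:mom}), the integral term is $\lesssim\gamma^{3/2}b^3E$. By Eq.~(\ref{eq:far}), the first term is $C(-v)\langle A'_L\rangle_{u-v-L}$. A third use of Eq.~(\ref{eq:back}) turns this into $C(-v)\langle A'_{-v}\rangle_u$, with an error of the same size. Hence
\be
\langle({\cal X}A)B\rangle_u=\int_0^L\dd v\,C(-v)\Big\langle\frac i\hbar[x_{-v},{\cal X}A]\Big\rangle_u,
\label{eq:avg}
\ee
up to $\lesssim(\gamma b+\gamma^{3/2}b^3)E$.

By Eq.~(\ref{eq:comm}), and up to size $\gamma bE$, the operator on the right of Eq.~(\ref{eq:avg}) has the amplitudes
\be
-d_ld_{l'}\,x_{n+l,n}\,x_{n+l',n}\,a\int_0^\infty\dd v\,C_{\rm cl}(v)e^{-il'\omega(y_n)v}
\ee
in the harmonics $k+l+l'$. We have $d_ld_{-l}=2(1-\cos\hbar kls)/\hbar^2$. So the terms with $l'=-l$ sum to $-(\partial_s\Lambda_k)a=\partial_sa$, to the same accuracy. Call the sum of the other terms $N$. It has size $\gamma b^2E$.

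{\it Nonsecular terms.} Divide the amplitude of $N$ in the harmonic $k+j$ by $i[\omega_{k+j}(n)-\omega_k(n)]$, which is bounded away from zero for $j\ne0$. This defines an operator $P(s)$ of size $\gamma b^2E$. Since $|\partial_sd_l|\lesssim1$ and $\partial_s\Lambda_k=O(\gamma b^2)$, the operator $(i/\hbar)[H_S,P]-\partial_sP$ equals $N$ up to norm $\lesssim(\gamma b+\gamma^2b^4)E$. By Eq.~(\ref{eq:mom}), $|\langle({\cal X}P)B\rangle_u|\lesssim\gamma^{3/2}b^3E$.

Now set $s=t-u$. Both the secular term and $N$ cancel, which leaves
\be
\Big|\frac{\dd}{\dd u}\langle A(s)-P(s)\rangle_u\Big|\lesssim(\gamma b+\gamma^{3/2}b^3+\gamma^2b^4)E\qquad(u\ge2L).
\ee
For $u<2L$, Eq.~(\ref{eq:mom}) gives the same bound with an extra term $(\sqrt\gamma\,b+\gamma b^2)E$.

{\it Integration.} Define $s_0$ by $\gamma s_0b_0^2=1$, where $b_0=b(s_0)$. For $s\ge s_0$ we have $b\le b_0s/s_0$ and $\gamma sb^2\ge s/s_0$. It follows that $\sup_sb^qE=O(b_0^q)$ and $\int_0^\infty\dd s\,b^qE=O(b_0^qs_0)$. Including the boundary values of $P$ and the range $u<2L$, we find
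\be
|\langle A(0)\rangle_t-\langle A(t)\rangle_0|\lesssim b_0^{-1}+s_0^{-1/2}+s_0^{-1},
\ee
independently of $t$. Since $s_0\ge\gamma^{-1/3}-1$ and $\gamma\le x_e^c$, both $s_0$ and $b_0$ exceed a fixed negative power of $\hbar$. This dominates the hidden powers of $L$ and completes the proof.

\end{document}
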